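\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LRA}{\longrightarrow}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[Eventual conjugacy by redirecting edges]{Definite coverings, balanced in-splits, and eventual conjugacy: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
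We give a short, self-contained proof of Brix's theorem that one-sided eventual conjugacy of finite graphs with no sinks is generated by out-splits and balanced in-splits, and is characterized up to conjugacy by balanced strong shift equivalence.
An eventual conjugacy yields two graphs which differ only in their range maps, and redirecting edges one vertex at a time turns both into the same graph.
The same lemma, applied with all edges reversed, supplies the out-splits.
\end{abstract}

\maketitle

\section{Introduction}

Williams~\cite{Williams} described conjugacy of two-sided shifts of finite type in two ways: by out-splits and in-splits of graphs, and by strong shift equivalence of matrices.
For one-sided shifts he showed that out-splits suffice.
Matsumoto~\cite{Matsumoto} introduced a coarser relation on one-sided shifts, \emph{eventual conjugacy}, in which a homeomorphism need only intertwine the shifts after a bounded delay.
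It corresponds to isomorphism of graph $\mathrm{C^*}$-algebras preserving the diagonal and the gauge action~\cite{Carlsen-Rout}, and it differs from conjugacy~\cite{Brix-Carlsen}.
Eilers and Ruiz~\cite{Eilers-Ruiz} found a move which respects it, the \emph{balanced in-split}, and Brix~\cite{Brix} proved the following counterpart of Williams' theorem.

\begin{theorem*}[Theorem~\ref{thm:main}]
For finite graphs $E$ and $F$ with no sinks, the following are equivalent:
\begin{itemize}
\item $E$ and $F$ are eventually conjugate;
\item $E$ and $F$ are connected by out-splits, their inverses, and elementary balanced in-splits;
\item $E$ and $F$ are conjugate to graphs whose adjacency matrices are balanced strong shift equivalent.
\end{itemize}
\end{theorem*}

The theorem is quoted in~\cite{Brix-survey,Brix-Ruiz,Eilers-Ruiz}, and the only proof we know of is the original one.
That proof builds two towers of in-splits over a common graph and matches them level by level, so that they form an \emph{iterated} balanced in-split.
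A second recursive construction, which attaches sources to the graphs in the towers, converts this into a chain of elementary moves.
Two further arguments with block maps give the converse implications.

The proof below matches no towers and needs no conversion.
After out-splitting, $E$ and $F$ have the same vertices and edges, and one map makes both of them \emph{definite coverings} of a third graph (Proposition~\ref{prop:common}).
A single induction takes any definite covering, by elementary balanced in-splits, to a graph in which its original range map plays no role (Lemma~\ref{lem:reduce}).
The two graphs are therefore reduced separately and arrive at the same place.
The same induction provides the out-splits, and one rebracketing of paths shows that both balanced relations imply eventual conjugacy.
The proofs rely on no outside results.
The block map correspondence and the intermediate theorem on iterated balanced in-splits in~\cite{Brix} are neither used nor reproved.

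Several ingredients are borrowed.
Up to the choice of window, the graphs in Proposition~\ref{prop:common} are those of Brix, who adapted ideas of Boyle, Franks and Kitchens~\cite{BFK}.
Creating sources by placing all edges in one partition set is also a device from~\cite{Brix}, and the view of a balanced in-split as redistributing the pasts of vertices with a common future is from~\cite{Eilers-Ruiz}.
Merging states with identical transitions is classical, both in Williams' work and in the theory of definite automata~\cite{PRS}, from which we take the word \emph{definite}; see also~\cite{BCO}.
The rebracketing is the usual one for strong shift equivalence~\cite[Section 7.2]{LM}.
Our contribution is the reduction to a common normal form and its use in both directions along the edges.

\section{Preliminaries}

Let $\N=\{0,1,2,\ldots\}$.
A \emph{graph} $E$ consists of finite sets $E^0$ of vertices and $E^1$ of edges, with source and range maps $s,r\colon E^1\LRA E^0$.
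A \emph{sink} emits no edges and a \emph{source} receives none.
Sources are always allowed.
The \emph{opposite graph} is obtained by interchanging $s$ and $r$; since it may have sinks, we say explicitly when sinks are excluded.
A \emph{homomorphism} maps vertices to vertices and edges to edges, and commutes with $s$ and $r$.
Isomorphic graphs are identified.
The adjacency matrix $\bA_E$, defined up to an ordering of the vertices, has as its $(v,w)$-entry the number of edges from $v$ to $w$.

A \emph{path} is a sequence of edges $x_0x_1\cdots$ with $r(x_i)=s(x_{i+1})$, and vertices count as paths of length zero.
For any sequence $x$ we write $x_{[i,j]}=x_i\cdots x_j$ and $x_{[i,j)}=x_i\cdots x_{j-1}$.
The infinite paths form a compact metrizable space $E^\infty$ in the product topology, and the shift $\sigma_E\colon E^\infty\LRA E^\infty$ deletes the first edge.
Graphs $E$ and $F$ with no sinks are \emph{conjugate} if some homeomorphism $E^\infty\LRA F^\infty$ intertwines the shifts.

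\section{Eventual conjugacy and coverings}

\subsection{Eventual conjugacy}

\begin{definition}[\cite{Matsumoto}]
Let $E$ and $F$ be graphs with no sinks.
A map $h\colon E^\infty\LRA F^\infty$ has \emph{lag} $\ell\in\N$ if
\[
\sigma_F^{\ell+1}\circ h=\sigma_F^{\ell}\circ h\circ\sigma_E,
\]
that is, if $\sigma_F^\ell\circ h$ intertwines the shifts.
An \emph{eventual conjugacy} is a homeomorphism $h$ such that both $h$ and $h^{-1}$ have a lag.
If one exists, $E$ and $F$ are \emph{eventually conjugate}.
\end{definition}

A lag can always be increased.
If $h$ and $h'$ are composable with lags $\ell$ and $\ell'$, then $\sigma^{\ell+\ell'}h'h=(\sigma^{\ell'}h')(\sigma^{\ell}h)$ intertwines the shifts.
Hence eventual conjugacy is an equivalence relation.

\subsection{Definite coverings}

\begin{definition}
A homomorphism $p\colon H\LRA G$ is a \emph{right covering} if it is onto on vertices and maps $s^{-1}(v)$ bijectively to $s^{-1}(p(v))$ for every $v\in H^0$.
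A finite path $\mu$ starting at $p(v)$ then has a unique lift starting at $v$, and we write $v\cdot\mu$ for the vertex at which this lift ends.
The covering is \emph{definite} if, for all sufficiently long $\mu$, the vertex $v\cdot\mu$ depends only on $\mu$.

A \emph{definite left covering} is a homomorphism which is a definite right covering of the opposite graphs.
\end{definition}

\begin{proposition}\label{prop:common}
Let $E$ and $F$ be eventually conjugate graphs with no sinks.
There are graphs $E'$, $F'$ and $G$ with no sinks such that
\begin{enumerate}
\item[(a)] there are definite left coverings $E'\LRA E$ and $F'\LRA F$;
\item[(b)] $E'$ and $F'$ have the same vertices, edges and source map, and a single map $p$ is a definite right covering both as $E'\LRA G$ and as $F'\LRA G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $h\colon E^\infty\LRA F^\infty$ be an eventual conjugacy, and let $\ell$ be a lag for $h$ and $h^{-1}$.
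In coordinates,
\begin{equation}\label{eq:lag}
h(x)_{i+1}=h(\sigma_E x)_i\qquad\text{for } i\geq\ell.
\end{equation}
By uniform continuity we can choose $n>2\ell$ so that
\begin{equation}\label{eq:window}
x_{[0,n)}\ \text{ determines }\ h(x)_{[0,2\ell]},
\end{equation}
and so that the same holds for $h^{-1}$.
For $x\in E^\infty$, let $\hat x$ be the sequence of pairs $\hat x_i=(x_i,h(x)_i)$.
Define two graphs whose vertices and edges are words, with $x$ ranging over $E^\infty$:
\[
\begin{array}{c|ccc}
 & \text{vertices} & \text{edges} & \text{range of the edge}\\ \hline
E' & \hat x_{[0,n)} & \hat x_{[0,n]} & \widehat{\sigma_E x}_{[0,n)}\rule{0pt}{16pt}\\[3pt]
G & \hat x_{[\ell,n)} & \hat x_{[\ell,n]} & \hat x_{[\ell+1,n]}
\end{array}
\]
In both, the source map deletes the last letter, so there are no sinks.
Step~1 shows that the range map of $E'$ is well defined.
By~\eqref{eq:lag} we have $\hat x_{[\ell+1,n]}=\widehat{\sigma_E x}_{[\ell,n)}$.
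Thus ranges in $G$ are vertices of $G$, and deleting the first $\ell$ letters is a homomorphism $p\colon E'\LRA G$, onto on vertices.

Define $F'$ in the same way from $h^{-1}$, still writing the edge of $E$ first in each pair.
This produces the same sequences of pairs, so the vertices, edges and source map are unchanged, as are $G$ and $p$.
By symmetry it suffices to prove the assertions about $E'$.

\emph{Step 1: $E'$ is a definite left covering of $E$.}
For $e\in E^1$ and $ex,ex'\in E^\infty$ we claim that
\begin{equation}\label{eq:prepend}
\widehat{ex}_{[0,n]}=\widehat{ex'}_{[0,n]}
\iff
\hat x_{[0,n)}=\widehat{x'}_{[0,n)}.
\end{equation}
Either side implies $x_{[0,n)}=x'_{[0,n)}$, so assume this.
By~\eqref{eq:window}, $h(ex)$ and $h(ex')$ agree on $[0,\ell]$, and so do $h(x)$ and $h(x')$.
By~\eqref{eq:lag}, both sides of~\eqref{eq:prepend} now reduce to $h(x)_{[\ell,n)}=h(x')_{[\ell,n)}$, which proves the claim.

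The forward implication shows that the range map of $E'$ is well defined.
The backward one shows that the edges ending at $\hat x_{[0,n)}$ are the words $\widehat{ex}_{[0,n]}$, one for each $e$ with $r(e)=s(x_0)$.
So $\hat x_{[0,n]}\mapsto x_0$ and $\hat x_{[0,n)}\mapsto s(x_0)$ define a left covering $E'\LRA E$; it is onto on vertices because $E$ has no sinks.
The lift of a path $\mu$ which ends at $\hat x_{[0,n)}$ starts at $\widehat{\mu x}_{[0,n)}$.
By uniform continuity of $h$, this depends only on $\mu$ once $\mu$ is long enough.

\emph{Step 2: $p$ is a right covering.}
An edge of $E'$ is determined by its source and its last letter, and $p$ keeps the last letter.
So $p$ is injective on the edges leaving a vertex $v=\hat x_{[0,n)}$.
Let $g=\widehat{x'}_{[\ell,n]}$ be an edge leaving $p(v)$, so that $\hat x$ and $\widehat{x'}$ agree on $[\ell,n)$.
Consider the path
\[
z=x_{[0,\ell)}\,x'_{[\ell,\infty)}\in E^\infty .
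\]
It agrees with $x$ on $[0,n)$, so $h(z)$ agrees with $h(x)$ on $[0,2\ell]$ by~\eqref{eq:window}.
It agrees with $x'$ on $[\ell,\infty)$, so $h(z)$ agrees with $h(x')$ on $[2\ell,\infty)$ by $\ell$ applications of~\eqref{eq:lag}.
Since $h(x)$ and $h(x')$ agree on $[\ell,n)$ and $n>2\ell$, it follows that $\hat z$ agrees with $\hat x$ on $[0,n)$ and with $\widehat{x'}$ on $[\ell,\infty)$.
Thus $\hat z_{[0,n]}$ leaves $v$ and is mapped to $g$.

\emph{Step 3: $p$ is definite.}
By~\eqref{eq:window}, a vertex $v=\hat x_{[0,n)}$ is determined by $p(v)$ and its \emph{$E$-part} $x_{[0,n)}$.
Crossing the edge $\hat x_{[0,n]}$ deletes the first letter of the $E$-part and appends $x_n$, which can be read from the image of the edge under $p$.
So if $\mu$ has length at least $n$, then $\mu$ determines the $E$-part of $v\cdot\mu$.
It also determines $p(v\cdot\mu)=r(\mu)$, and therefore $v\cdot\mu$.
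\end{proof}

\section{Moves on graphs}

We use the moves as in~\cite{Brix,Eilers-Ruiz}; each takes place at a single vertex.

\begin{definition}
Let $K$ be a graph, let $v\in K^0$, and write $r^{-1}(v)=\E_1\amalg\cdots\amalg\E_m$, where $m\geq1$ and the sets may be empty.
The corresponding \emph{in-split} of $K$ replaces $v$ by copies $v^1,\ldots,v^m$, and replaces each edge $e$ leaving $v$ by copies $e^1,\ldots,e^m$ with $s(e^i)=v^i$.
An edge in $\E_j$, or any copy of it, now ends at $v^j$.
All other sources and ranges are kept.

An \emph{out-split} (Move \texttt{(O)}) is defined in the same way with $s$ and $r$ interchanged, except that the sets partitioning $s^{-1}(v)$ must be nonempty.

Two graphs form an \emph{elementary balanced in-split} (Move \texttt{(I+)}) if they are in-splits of one graph, at the same vertex and with the same number of sets.
\end{definition}

Call distinct vertices $u$ and $u'$ \emph{twins} if there is a range-preserving bijection $\theta\colon s^{-1}(u)\LRA s^{-1}(u')$.

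\begin{lemma}\label{lem:twins}
Let $u$ and $u'$ be twins in a graph $H$.
Form $H'$ by redirecting to $u$ every edge which ends at $u'$, and form $K$ from $H'$ by deleting $u'$ and the edges it emits.
Then $H$ and $H'$ are both in-splits of $K$ at $u$ with two sets.
\end{lemma}

\begin{proof}
Put $u^1=u$ and $u^2=u'$, and put $e^1=e$ and $e^2=\theta(e)$ for $e\in s^{-1}(u)$.
Partitioning $r_K^{-1}(u)$ according to whether the range in $H$ is $u$ or $u'$ gives $H$.
The partition $r_K^{-1}(u)\amalg\emptyset$ gives $H'$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:reduce}
Let $p\colon H\LRA G$ be a definite right covering, and choose a vertex $c(w)\in p^{-1}(w)$ for each $w\in G^0$.
Let $H_c$ be the graph $H$ with its range map replaced by $c\circ r_G\circ p$.
Then
\begin{enumerate}
\item[(a)] $H$ is obtained from $G$ by a finite sequence of in-splits;
\item[(b)] $H$ is connected to $H_c$ by a finite sequence of elementary balanced in-splits.
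\end{enumerate}
\end{lemma}

\begin{proof}
Let $T\subseteq H^0$ contain $c(G^0)$ and the range of every edge, and let $H|_T$ be the subgraph consisting of $T$ and the edges leaving vertices of $T$.
We prove by induction on $|T|$ that (b) holds and that $H|_T$ is obtained from $G$ by in-splits.
The case $T=H^0$ is the lemma.

If $T=c(G^0)$, then each edge $e$ ends at the only vertex of $T$ above $r_G(p(e))$.
So $H=H_c$, and $p$ restricts to an isomorphism $H|_T\LRA G$.

Otherwise there are distinct $v,v'\in T$ with $p(v)=p(v')$.
As $p$ is definite, there is a longest path $\mu$, possibly of length zero, for which
\[
u=v\cdot\mu\quad\text{and}\quad u'=v'\cdot\mu
\]
are distinct.
These vertices lie in $T$ and have the same image under $p$.
By maximality, $u\cdot g=u'\cdot g$ for every edge $g$ leaving $p(u)$, so $u$ and $u'$ are twins.
At most one of them lies in $c(G^0)$, and we may assume that $u'$ does not.

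Let $H'$ be as in Lemma~\ref{lem:twins}.
Its range map is $\rho\circ r_H$, where $\rho$ sends $u'$ to $u$ and fixes the other vertices.
Since $p\circ\rho=p$, the map $p$ is also a right covering $H'\LRA G$.
Since $\rho(w)\cdot g=w\cdot g$ in $H$ for each vertex $w$ and each edge $g$ leaving $p(w)$, the lift to $H'$ of a path $\nu$ of positive length, starting at $w$, ends at $\rho(w\cdot\nu)$.
So this covering is again definite, and the induction hypothesis applies to $H'$ and $T'=T\setminus\{u'\}$.

By Lemma~\ref{lem:twins}, $H$ and $H'$ form an elementary balanced in-split, and clearly $H'_c=H_c$.
By the same lemma applied to $H|_T$, the graph $H|_T$ is an in-split of $H'|_{T'}$.
This completes the induction.
\end{proof}

\begin{example}
Let $G$ have one vertex and two loops $a$ and $b$.
Let $H$ be the definite right covering with vertices $aa,ab,ba,bb$ and $xy\cdot z=yz$, and let $c$ select $aa$.
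First redirect the edges ending at $ba$ to its twin $aa$, and then those ending at $bb$ to its twin $ab$.
Now $aa$ and $ab$ have become twins.
A third redirection gives $H_c$, in which $aa$ carries two loops and receives two edges from each of three sources.
The lemma takes every definite right covering of $G$ with four vertices to this graph.
\end{example}

\begin{theorem}\label{thm:moves}
Let $E$ and $F$ be eventually conjugate graphs with no sinks.
Finite sequences of out-splits take $E$ and $F$ to graphs $E'$ and $F'$ which are connected by a finite sequence of elementary balanced in-splits.
None of the graphs involved has a sink.
\end{theorem}

\begin{proof}
Take $E'$, $F'$, $G$ and $p$ from Proposition~\ref{prop:common}.
Lemma~\ref{lem:reduce}(a), applied to the opposite graphs, shows that $E'$ is obtained from $E$ by out-splits in which empty sets might occur.
An empty set would create a sink, and no later split could leave the graph without sinks.
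Since $E'$ has none, these are genuine out-splits.
The same holds for $F'$ and $F$.

Choose $c$ as in Lemma~\ref{lem:reduce}.
The graphs $E'$ and $F'$ differ only in their range maps, so $E'_c=F'_c$, and Lemma~\ref{lem:reduce}(b) connects both to this graph.
No sinks arise, since the operations in Lemma~\ref{lem:twins} leave each surviving vertex with all its outgoing edges.
\end{proof}

\begin{remark}
For a conjugacy we may take $\ell=0$ in the proof of Proposition~\ref{prop:common}, and then $E'=G=F'$.
So conjugate graphs are connected by out-splits alone.
This is Williams' one-sided theorem, with sources allowed.
\end{remark}

\section{Balanced strong shift equivalence}

\begin{definition}[\cite{Brix}]
Square matrices $\bA$ and $\bB$ over $\N$ are \emph{balanced elementary equivalent} if there are rectangular matrices $\bS$, $\bR$ and $\bR'$ over $\N$ with
\[
\bA=\bS\bR,\qquad \bB=\bS\bR',\qquad \bR\bS=\bR'\bS.
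\]
\emph{Balanced strong shift equivalence} is the transitive closure of this relation.
\end{definition}

These equations give $\bA^2=\bB\bA$, so if $\bA$ has no zero row, then neither has $\bB$.
A chain which starts at a graph with no sinks therefore stays among such graphs.

\begin{proposition}\label{prop:rebracket}
Let $E$ and $F$ be graphs with no sinks.
If $\bA_E$ and $\bA_F$ are balanced elementary equivalent, then $E$ and $F$ are eventually conjugate.
\end{proposition}

\begin{proof}
Write $\bA_E=\bS\bR$, $\bA_F=\bS\bR'$ and $\bC=\bR\bS=\bR'\bS$.
Regard each matrix as a set of arrows, with its $(i,j)$-entry counting the arrows from $i$ to $j$.
Preserving endpoints, identify the edges of $E$ with the two-step paths $ab$, and the $\bC$-arrows with the two-step paths $ba$, where $a$ is an $\bS$-arrow and $b$ is an $\bR$-arrow.
Let $Y$ be the space of pairs $(a,z)$, where $a$ is an $\bS$-arrow and $z$ is an infinite path of $\bC$-arrows starting where $a$ ends.
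The rebracketing
\[
(a_0b_0)(a_1b_1)(a_2b_2)\cdots\ \longmapsto\ \bigl(a_0,\ (b_0a_1)(b_1a_2)\cdots\bigr)
\]
is a homeomorphism $E^\infty\LRA Y$.
It carries $\sigma_E$ to the map
\[
\sigma(a,z)=(\alpha(z_0),\,z_1z_2\cdots),\qquad\text{where }\alpha(ba')=a'.
\]
Using $\bR'$ in place of $\bR$ gives a homeomorphism $F^\infty\LRA Y$ which carries $\sigma_F$ to a map of the form $\tau(a,z)=(\beta(z_0),z_1z_2\cdots)$.
The maps $\sigma$ and $\tau$ have the same second coordinate, and neither depends on $a$.
Hence $\tau^2=\tau\sigma$ and $\sigma^2=\sigma\tau$.
This says that the resulting homeomorphism $E^\infty\LRA F^\infty$ and its inverse have lag $1$.
\end{proof}

\begin{theorem}\label{thm:main}
For finite graphs $E$ and $F$ with no sinks, the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ and $F$ are eventually conjugate;
\item[(ii)] finite sequences of out-splits take $E$ and $F$ to graphs which are connected by elementary balanced in-splits;
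\item[(iii)] $E$ and $F$ are related by the equivalence relation which Moves \textup{\texttt{(O)}} and \textup{\texttt{(I+)}} generate on finite graphs with no sinks;
\item[(iv)] $E$ and $F$ are conjugate to graphs whose adjacency matrices are balanced strong shift equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
We first record what each move does.

An out-split at $v$ is conjugate to the original graph, by the map which forgets the indices of the copied edges.
Indeed, an infinite path $x$ has exactly one lift, and the lift depends continuously on $x$: an edge $x_i$ ending at $v$ must receive the index of the partition set containing $x_{i+1}$.

Next let $H$ be an in-split of $K$.
For $i\in H^0$ and $w\in K^0$, put $\bS(i,w)=1$ if $i$ is $w$ or a copy of $w$, and $\bS(i,w)=0$ otherwise.
Let $\bR(w,i)$ be the number of edges of $K$ leaving $w$ which, or whose copies, end at $i$ in $H$.
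Then $\bA_H=\bS\bR$ and $\bA_K=\bR\bS$, and $\bS$ depends only on the split vertex and the number of sets.
So Move \texttt{(I+)} gives a balanced elementary equivalence.
That relation survives a simultaneous reordering of the indices of both matrices, so the vertices can be ordered consistently along any chain of such moves.

Now (i) implies (ii) by Theorem~\ref{thm:moves}.
Condition (ii) implies (iii) trivially, and it implies (iv) by the two observations.
Finally, each of (iii) and (iv) joins $E$ to $F$ by a chain of conjugacies and balanced elementary equivalences, and so implies (i) by Proposition~\ref{prop:rebracket} and transitivity.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCO} C. Bleak, P.J. Cameron and F. Olukoya,
\emph{Automorphisms of shift spaces and the Higman--Thompson groups: the one-sided case},
arXiv:2004.08478.

\bibitem{BFK} M. Boyle, J. Franks and B. Kitchens,
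\emph{Automorphisms of one-sided subshifts of finite type},
Ergodic Theory Dynam. Systems \textbf{10} (1990), 421--449.

\bibitem{Brix} K.A. Brix,
\emph{Balanced strong shift equivalence, balanced in-splits, and eventual conjugacy},
Ergodic Theory Dynam. Systems \textbf{42} (2022); arXiv:1912.05212.
Our comparisons refer to the arXiv version.

\bibitem{Brix-survey} K.A. Brix,
\emph{Invertible and noninvertible symbolic dynamics and their $\mathrm{C^*}$-algebras},
arXiv:2212.11188.

\bibitem{Brix-Carlsen} K.A. Brix and T.M. Carlsen,
\emph{Cuntz--Krieger algebras and one-sided conjugacy of shifts of finite type and their groupoids},
J. Aust. Math. Soc. \textbf{109} (2020), 289--298.

\bibitem{Brix-Ruiz} K.A. Brix and E. Ruiz,
\emph{Unital shift equivalence},
arXiv:2504.09889.

\bibitem{Carlsen-Rout} T.M. Carlsen and J. Rout,
\emph{Diagonal-preserving gauge-invariant isomorphisms of graph $\mathrm{C^*}$-algebras},
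J. Funct. Anal. \textbf{273} (2017), 2981--2993.

\bibitem{Eilers-Ruiz} S. Eilers and E. Ruiz,
\emph{Refined moves for structure-preserving isomorphism of graph $\mathrm{C^*}$-algebras},
arXiv:1908.03714.

\bibitem{LM} D. Lind and B. Marcus,
\emph{An introduction to symbolic dynamics and coding},
Cambridge University Press, Cambridge, 1995.

\bibitem{Matsumoto} K. Matsumoto,
\emph{Continuous orbit equivalence, flow equivalence of Markov shifts and circle actions on Cuntz--Krieger algebras},
Math. Z. \textbf{285} (2017), 121--141.

\bibitem{PRS} M. Perles, M.O. Rabin and E. Shamir,
\emph{The theory of definite automata},
IEEE Trans. Electronic Computers \textbf{EC-12} (1963), 233--243.

\bibitem{Williams} R.F. Williams,
\emph{Classification of subshifts of finite type},
Ann. of Math. (2) \textbf{98} (1973), 120--153; errata, ibid. \textbf{99} (1974), 380--381.

\end{thebibliography}
\end{document}
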